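\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{General reconstruction of f-essence and stability of fermionic Chaplygin gas models of dark energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F-essence is a model of dark energy whose Lagrangian is a nonlinear function of the Dirac kinetic term. We first show that each regular branch of f-essence is equivalent, on an arbitrary spacetime, to an Einstein-Dirac theory with a potential. Then we reconstruct all regular models with a prescribed equation of state $p=f(\rho)$. Up to this equivalence, they are labelled by one function $\nu$ of the chiral angle. Finally we linearize the field equations, including all metric perturbations. A heavy condensate at rest is free of instabilities on the time scale of its mass if and only if $0\le dp/d\rho\le1$ and $\nu''\le0$. For Lagrangians $K(Y,\bar\psi\psi)$ the second condition is automatic, and the first applies to every homogeneous solution with $\rho+p\neq0$. This gives the exact stability ranges of the fermionic generalized and modified Chaplygin gases. It also excludes a stable crossing of $\omega=-1$ by such a condensate.
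\end{abstract}

\sloppy
\tableofcontents

\section{Introduction}

Supernova observations show that the expansion of the universe is accelerating \cite{Perlmutter,Riess}, but they do not identify the cause. One candidate is k-essence, a scalar field with a noncanonical kinetic term \cite{Mukhanov}. Another is the Chaplygin gas, which passes from dust to a cosmological constant \cite{Kamenshchik,Bento,Benaoum}. Classical spinor fields give a third possibility. A canonical Dirac field can reproduce any equation of state (EoS) through its potential \cite{APG}, and the potentials of the Chaplygin gases are known \cite{CaiWang,Saha}. The fermionic analogue of k-essence, f-essence, was introduced in \cite{MR}.

Tsyba et al.\ \cite{Tsyba} gave particular f-essence Lagrangians for a constant EoS parameter $\omega=p/\rho$, for the Chaplygin gas and for the generalized Chaplygin gas. The modified Chaplygin gas was considered in \cite{Jamil}. Recently Moschella, Novello and Piattella \cite{MNP} classified the solutions of the purely kinetic models on an arbitrary spacetime. They also built a model of the unified dark sector and left its perturbations as an open problem.

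Stability is poorly understood even for the canonical field. Cai and Wang \cite{CaiWang} obtained a unit sound speed after dropping the perturbation of the effective mass, and noted that the dropped terms might matter. Farnsworth, Lehners and Qiu \cite{FLQ} derived the linearized Einstein-Dirac equations, showed that scalar, vector and tensor modes mix, and found particular solutions suggesting stability (see also \cite{LaDelfa}). The comparison with data in \cite{Goray} takes a unit sound speed as an assumption. We know of no earlier necessary and sufficient stability condition for these models.

In this paper we treat the general Lagrangian. In Section 3 we reduce f-essence to the Einstein-Dirac theory, with no symmetry assumption, and find all regular models with a given EoS. In Section 4 we derive the dispersion relation for every direction of propagation, and prove a necessary and sufficient stability condition for heavy fields coupled to gravity. In Section 5 we apply it to the models of \cite{Tsyba} and \cite{MNP}.

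\section{Basic equations of f-essence}

We use the signature $(+,-,-,-)$, units $8\pi G=1$, the Dirac representation and the curvature convention of \cite{MNP}. The spinor $\psi$ has commuting components, and all functions are smooth. The action is \cite{MR}
\begin{equation}
I=\int d^4x\sqrt{-g}\,[R+2K(Y,\psi,\bar\psi)],
\end{equation}
where
\begin{equation}
Y=g^{\mu\nu}\Theta_{\mu\nu}[\psi],\qquad
\Theta_{\mu\nu}[\psi]=\frac i2\left[\bar\psi\Gamma_{(\mu}D_{\nu)}\psi-(D_{(\mu}\bar\psi)\Gamma_{\nu)}\psi\right].
\end{equation}
Let us introduce the bilinears and the chiral angle $\theta$ by
\begin{equation}
u=\bar\psi\psi=r\cos\theta,\qquad v=i\bar\psi\gamma^5\psi=r\sin\theta .
\end{equation}
We work where $r>0$. There Lorentz invariance implies $K=K(Y,u,v)$. Indeed, the left-handed part of $\psi$ and the conjugate of its right-handed part form a $2\times2$ matrix whose determinant is fixed by $u+iv$, and $SL(2,\mathbb C)$ acts transitively on the matrices with a given nonzero determinant.

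The field equations are
\begin{eqnarray}
iK_Y\Gamma^\mu D_\mu\psi+\tfrac i2(\partial_\mu K_Y)\Gamma^\mu\psi+(K_u+i\gamma^5K_v)\psi&=&0,\label{dirac}\\
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+T_{\mu\nu}&=&0,
\end{eqnarray}
with
\begin{equation}\label{T}
T_{\mu\nu}=K_Y\Theta_{\mu\nu}[\psi]-g_{\mu\nu}K .
\end{equation}
We multiply (\ref{dirac}) by $\bar\psi$ and take the real part. This gives the known identity \cite{Tsyba,MNP}
\begin{equation}\label{C}
\mathcal C\equiv YK_Y+uK_u+vK_v=0 .
\end{equation}
So every solution takes its values in the set $\Sigma=\{\mathcal C=0\}$ of the space $(Y,u,v)$. For the flat FRW metric $ds^2=dt^2-a^2d\mathbf x^2$ and $\psi=\psi(t)$ we have
\begin{equation}
3H^2=\rho=YK_Y-K,\qquad -2\dot H-3H^2=p=K .
\end{equation}

\section{Reconstruction of f-essence. The general case}

\subsection{Reduction to the Einstein-Dirac theory}

Consider the map
\begin{equation}
\pi(Y,u,v)=(S,P)=(K_Yu,\,K_Yv).
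\end{equation}
By a \emph{regular branch} we mean a connected submanifold $\mathcal B$, open in $\Sigma$, on which $K_Y\ne0$ and on which $\pi$ has rank two, connected fibres and a smooth section over its image. If $\dim\mathcal B=2$, then $\pi$ is a diffeomorphism onto its image. If $\dim\mathcal B=3$, then $\mathcal C$ vanishes identically there, and the local real rescaling of $\psi$ is a gauge symmetry.

Regularity is a mild condition. By the inverse function theorem, it holds near each point of $\Sigma$ where $K_Y\neq0$ and $\partial(\mathcal C,S,P)/\partial(Y,u,v)\neq0$. For $K=K(Y,u)$ this Jacobian is nonzero along any expanding homogeneous solution with $S\ne0$, wherever $d\mathcal C\neq0$. The reason is that $S\propto a^{-3}$ \cite{MR} changes while $\mathcal C$ does not.

We may assume $K_Y>0$. Indeed, for commuting spinors the substitution $\psi\to i\gamma^2\psi^*$ reverses the signs of $\Theta_{\mu\nu}$, $u$ and $v$. It therefore reverses $K_Y$ and preserves $S$, $P$ and $YK_Y-K$.

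We now set
\begin{equation}\label{chi}
\chi=\sqrt{K_Y}\,\psi,\qquad V=YK_Y-K .
\end{equation}
The factor $\sqrt{K_Y}$ already appears in the homogeneous solutions of \cite{MR,Tsyba}, and the behaviour of $Y$ under real rescalings is noted in \cite{MNP}. The step (\ref{chi}) is analogous to the passage to the Einstein frame in $f(R)$ gravity. The bilinears of $\chi$ are $S$ and $P$. The derivative of a real factor cancels in $\Theta_{\mu\nu}$, so that
\begin{equation}\label{scal}
\Theta_{\mu\nu}[\chi]=K_Y\Theta_{\mu\nu}[\psi],\qquad Y[\chi]=K_YY .
\end{equation}
On $\mathcal B$ we eliminate $Y$ with (\ref{C}) and find
\begin{equation}
dV=Y\,dK_Y-K_u\,du-K_v\,dv=-\frac{K_u}{K_Y}\,dS-\frac{K_v}{K_Y}\,dP .
\end{equation}
Hence $V$ is constant on the fibres of $\pi$. It defines a smooth function $V(S,P)$ with
\begin{equation}\label{VS}
V_S=-\frac{K_u}{K_Y},\qquad V_P=-\frac{K_v}{K_Y},\qquad SV_S+PV_P=YK_Y .
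\end{equation}
Equations (\ref{dirac}) and (\ref{T}) become
\begin{equation}\label{ED}
i\Gamma^\mu D_\mu\chi=(V_S+i\gamma^5V_P)\chi,\qquad
T_{\mu\nu}=\Theta_{\mu\nu}[\chi]-g_{\mu\nu}\,(Y[\chi]-V).
\end{equation}

Conversely, let $\chi$ solve (\ref{ED}) with $(S,P)\in\pi(\mathcal B)$. A section of $\pi$ assigns to each event a point $(Y_*,u_*,v_*)\in\mathcal B$. Put $\psi=\chi/\sqrt{K_Y}$, with $K_Y$ taken at this point. The bilinears of $\psi$ are $u_*$ and $v_*$. The Dirac equation gives $Y[\chi]=SV_S+PV_P$, so $Y[\psi]=Y_*$ by (\ref{scal}) and (\ref{VS}). The steps above can then be reversed. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{On any spacetime, (\ref{chi}) maps the solutions of f-essence on a regular branch $\mathcal B$ onto the solutions of the Einstein-Dirac theory with Lagrangian $Y[\chi]-V(S,P)$ and $(S,P)\in\pi(\mathcal B)$. The metric is unchanged. The map is one-to-one if $\dim\mathcal B=2$, and one-to-one up to the rescaling symmetry if $\dim\mathcal B=3$.}
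\medskip

For $K=K(Y)$ and the branch $Y=0$ we get $V=-K(0)$. This is the massless Dirac field with a cosmological constant found in \cite{MNP}.

\subsection{All models with a given equation of state}

Let $p=f(\rho)$ be given on an interval of positive $\rho$ on which $\rho+f\neq0$. We define $\varrho(n)$ as the inverse of the function $n=\exp\int d\rho/(\rho+f)$. Then
\begin{equation}
n\varrho'=\varrho+f(\varrho),\qquad f'(\varrho)=n\varrho''/\varrho' .
\end{equation}
We say that a regular branch \emph{realizes} $f$ if $V$ takes values in this interval and all homogeneous solutions on the branch satisfy $p=f(\rho)$.

For a homogeneous field, (\ref{ED}) gives
\begin{equation}\label{hom}
i(\dot\chi+\tfrac32H\chi)=\gamma^0(V_S+i\gamma^5V_P)\chi,\qquad \rho=V,\qquad \rho+p=SV_S+PV_P .
\end{equation}
The spin connection drops out of $\Theta_{\mu\nu}$, so $\Theta_{jk}=0$. Also $\Theta_{0j}=0$, because the Hermitian matrices $\gamma^0$ and $i\gamma^0\gamma^5$ anticommute with $\gamma^0\gamma^j$. Thus the initial spinor is unrestricted, and a solution passes through every point of $\pi(\mathcal B)$. The branch therefore realizes $f$ if and only if $SV_S+PV_P=V+f(V)$. For $N=\varrho^{-1}(V)$ this is Euler's equation $SN_S+PN_P=N$. Hence, locally,
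\begin{equation}\label{Vgen}
V=\varrho\big(N(S,P)\big),\qquad N(r\cos\theta,r\sin\theta)=r\,\nu(\theta),
\end{equation}
where $\nu>0$ is arbitrary.

Next we find the Lagrangians that lead to (\ref{Vgen}). Let $f'\neq0$, and let $\Pi$ be the Legendre transform of $\varrho$:
\begin{equation}
z=\varrho'(n),\qquad \Pi(z)=nz-\varrho(n),\qquad \Pi'(z)=n .
\end{equation}
On the branch we put $n=N(S,P)=K_YN(u,v)$. Then (\ref{VS}) gives
\begin{equation}
\frac{Y}{N(u,v)}=z,\qquad K=\Pi(z),\qquad (K_Y,K_u,K_v)=\frac{n}{N(u,v)}\,(1,\,-zN_u,\,-zN_v).
\end{equation}
The last expression is the gradient of $\Pi(Y/N(u,v))$. So the difference $K-\Pi(Y/N)$ vanishes on $\mathcal B$ together with its first derivatives.

We take $z=Y/N(u,v)$, $\theta$ and $r$ as coordinates. If $\dim\mathcal B=3$, then $K=\Pi(z)$. If $\dim\mathcal B=2$, then $(z,\theta)$ are local coordinates on $\mathcal B$, because $(S,P)$ are and $\varrho''\ne0$. So $\mathcal B$ is a graph $r=r_*(z,\theta)$, and Taylor's formula gives
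\begin{equation}\label{Kgen}
K=\Pi(z)+\big[r-r_*(z,\theta)\big]^2\,W(z,\theta,r),\qquad z=\frac{Y}{r\,\nu(\theta)} .
\end{equation}

Conversely, take any $K$ of this form. We have $\mathcal C=r\,\partial_rK$ at fixed $z$ and $\theta$. So the graph lies in $\Sigma$, and it is open in $\Sigma$ if $W\neq0$ on it. On the graph $N(S,P)=\Pi'(z)$, so $\pi$ is a diffeomorphism onto its image, and $V=z\Pi'-\Pi=\varrho(N)$. If $W\equiv0$, the same formulas hold for all $r$. This proves the following.

\medskip\noindent\textbf{Result 2.} \emph{A regular branch realizes $f$ if and only if its potential is locally of the form (\ref{Vgen}). Where $f'\neq0$, the Lagrangians with such a branch are locally exactly those of the form (\ref{Kgen}) for which either $W\equiv0$ or the graph $r=r_*$ is open in $\Sigma$. The functions $r_*$ and $W$ have no effect on the dynamics of $g_{\mu\nu}$ and $\chi$.}
\medskip

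The Lagrangians $K(Y,u)$ correspond to $\nu\propto\cos\theta$. The potentials of \cite{Saha}, built from $S^2$, $P^2$ or $S^2\pm P^2$, are particular choices of $\nu$. We shall see that $\nu$, which does not affect the EoS, does affect the perturbations.

\section{Stability of f-essence from the Einstein-Dirac equation}

\subsection{The backgrounds and the linearized equations}

By Result 1 it is enough to study (\ref{ED}). The EoS does not fix the mass scale of the field. Indeed, the Lagrangians $K(Y,mu,mv)$ have the potentials $V(mS,mP)$ and the same expansion histories for all $m>0$. We study heavy fields, that is, large $m$ at fixed $a(t)$. Put $\zeta=\sqrt m\,\chi$, and from now on let $S,P$ be the bilinears of $\zeta$. Then
\begin{equation}\label{EDm}
\frac im\Gamma^\mu D_\mu\zeta=(V_S+i\gamma^5V_P)\zeta,\qquad
T_{\mu\nu}=\frac1m\Theta_{\mu\nu}[\zeta]-g_{\mu\nu}(SV_S+PV_P-V).
\end{equation}

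Assume that $V_P(S,0)=0$ and $S>0$. The first condition holds for every potential even in $P$. A constant chiral rotation $\zeta\to e^{i\theta_0\gamma^5/2}\zeta$ preserves $\Theta_{\mu\nu}$ and rotates $(S,P)$, so for (\ref{Vgen}) both conditions can be arranged at any critical point of $\nu$. The \emph{condensate at rest} is the solution
\begin{equation}\label{rest}
\zeta_0=\sqrt S\,e^{-im\int\mu\,dt}\binom{\xi}{0},\qquad S\propto a^{-3},\qquad \mu=V_S(S,0).
\end{equation}
Here $\xi$ is a constant unit two-spinor with spin along the unit vector $\mathbf e$, so $(\boldsymbol\sigma\cdot\mathbf e)\xi=\xi$. The effective mass is $m\mu$. We fix a compact time interval on which $\rho+p=S\mu\ne0$, and define
\begin{equation}
c_s^2=\frac{SV_{SS}}{V_S}=\frac{dp}{d\rho},\qquad \beta=1-\frac{SV_{PP}}{V_S}.
\end{equation}
For (\ref{Vgen}) we have $\beta=-\nu''(0)/\nu(0)$. For $K=K(Y,u)$ we have $\beta=1$.

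Let us perturb all the fields:
\begin{equation}\label{pert}
\delta\zeta=\sqrt S\,e^{-im\int\mu\,dt}\,\varphi,\qquad \delta g_{\mu\nu}=h_{\mu\nu},\qquad \delta e^a_\mu=\tfrac12h_\mu{}^\nu e^a_\nu .
\end{equation}
We use the gauge $\nabla^\mu h_{\mu\nu}=\frac12\nabla_\nu h^\lambda{}_\lambda$. We expand $h_{\mu\nu}$ and the eight real components of $\varphi$ in the modes $e^{im\boldsymbol\kappa\cdot\mathbf x}$, and set
\begin{equation}
\mathbf q=\boldsymbol\kappa/a,\qquad X=(mh_{\mu\nu},\,\dot h_{\mu\nu}),\qquad U=(\varphi,X).
\end{equation}
The estimates in this subsection are uniform for $m\ge1$ and $|\boldsymbol\kappa|\le\kappa_0$, with $\kappa_0$ arbitrary.

The metric perturbation enters the Dirac equation through \cite{BG}
\begin{equation}
\delta(\Gamma^\mu D_\mu)\zeta_0=-\tfrac12h^{\mu\nu}\Gamma_\mu D_\nu\zeta_0+\tfrac14(\nabla_\nu h^\lambda{}_\lambda-\nabla^\lambda h_{\lambda\nu})\Gamma^\nu\zeta_0 .
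\end{equation}
This is $O(|X|)$, since $D\zeta_0=O(m)$. Hence $\dot\varphi=m\mathcal A\varphi+O(|X|)$, where the $8\times8$ matrix $\mathcal A(t,\boldsymbol\kappa)$ is independent of $m$. It is computed in the next subsection.

From (\ref{EDm}) we get
\begin{equation}
\delta T_{\mu\nu}=O(|\varphi|+m^{-1}|\dot\varphi|+m^{-1}|X|)=O(|U|).
\end{equation}
In our gauge the only second derivatives in $\delta R_{\mu\nu}$ are those of the wave operator. The Einstein equations therefore read $\ddot h_{\mu\nu}+m^2q^2h_{\mu\nu}=O(|U|)$. Altogether,
\begin{equation}\label{sys}
\dot U=(m\mathcal M+\mathcal R)U,\qquad
\mathcal M=\mathcal A\oplus\begin{pmatrix}0&1\\-q^2&0\end{pmatrix},\qquad \|\mathcal R\|\le C .
\end{equation}
All the mixing between the spinor and the metric, including that found in \cite{FLQ}, is contained in the bounded matrix $\mathcal R$.

We call the background \emph{stable} if no perturbation grows at a rate proportional to $m$. Precisely, for all $\varepsilon,\kappa_0>0$ there must be a constant $C$ such that
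\begin{equation}\label{def}
|U(t_2)|\le C\,e^{\varepsilon m(t_2-t_1)}\,|U(t_1)|
\end{equation}
for all solutions of the linearized field equations, all $m\ge1$, all $|\boldsymbol\kappa|\le\kappa_0$ and all $t_1\le t_2$ in the interval. Growth on the Hubble time scale, such as gravitational clustering, is allowed.

\subsection{The dispersion relation}

Let $\varphi_\pm$ be the upper and lower two-spinors of $\varphi$. In this subsection a prime means $m^{-1}\partial_t$, and $\nabla$ means $(ma)^{-1}\partial_{\mathbf x}$. We have $\delta S=2S\re\xi^\dagger\varphi_+$, $\delta P=-2S\im\xi^\dagger\varphi_-$ and $V_{SP}=0$. So $\varphi'=\mathcal A\varphi$ is the system
\begin{eqnarray}
i\varphi_+'&=&-i\boldsymbol\sigma\cdot\nabla\varphi_-+2\mu c_s^2\,(\re\xi^\dagger\varphi_+)\,\xi,\\
i\varphi_-'&=&-i\boldsymbol\sigma\cdot\nabla\varphi_+-2\mu\varphi_-+2i\mu(1-\beta)(\im\xi^\dagger\varphi_-)\,\xi .
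\end{eqnarray}
We introduce the usual quaternionic real components,
\begin{equation}
\varphi_+=(b_0+i\mathbf b\cdot\boldsymbol\sigma)\xi,\qquad \varphi_-=i(y_0+i\mathbf y\cdot\boldsymbol\sigma)\xi .
\end{equation}
Using $i\xi=i(\boldsymbol\sigma\cdot\mathbf e)\xi$, we obtain
\begin{eqnarray}
b_0'&=&\nabla\cdot\mathbf y,\\
\mathbf b'&=&-\nabla y_0+\nabla\times\mathbf y-2\mu c_s^2\,b_0\,\mathbf e,\label{bvec}\\
y_0'&=&-\nabla\cdot\mathbf b-2\mu\,\mathbf e\cdot\mathbf y,\\
\mathbf y'&=&\nabla b_0-\nabla\times\mathbf b+2\mu\beta\,y_0\,\mathbf e-2\mu\,\mathbf y\times\mathbf e .
\end{eqnarray}

We look for an eigenvalue $-i\Omega\neq0$ of $\mathcal A$ at a fixed time. Choose axes with $\mathbf e=(0,0,1)$ and $\mathbf q=(q_\perp,0,q_\parallel)$, and write
\begin{equation}
Q=\Omega^2-q^2,\qquad \Delta_1=Q^2-4\mu^2\Omega^2,\qquad \Delta_\beta=Q^2-4\beta\mu^2\Omega^2 .
\end{equation}
Eliminating $\mathbf b$ with (\ref{bvec}) gives the equivalent system
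\begin{equation}
\begin{aligned}
Qy_1&=-2i\mu\Omega y_2, &\qquad Qy_2&=2i\mu(c_s^2q_\perp b_0+\Omega y_1),\\
Qy_3&=2i\beta\mu\Omega y_0, &\qquad Qy_0&=-2i\mu(c_s^2q_\parallel b_0+\Omega y_3),
\end{aligned}
\end{equation}
together with $\Omega b_0+q_\perp y_1+q_\parallel y_3=0$. If $\Delta_1\Delta_\beta\ne0$, the four displayed equations determine $y_0$ and $\mathbf y$. In particular
\begin{equation}
y_1=4\mu^2c_s^2\,\Omega q_\perp b_0/\Delta_1,\qquad y_3=4\beta\mu^2c_s^2\,\Omega q_\parallel b_0/\Delta_\beta .
\end{equation}
The remaining equation is then the dispersion relation
\begin{equation}\label{disp}
\mathcal D\equiv\Delta_1\Delta_\beta+4\mu^2c_s^2\left(q_\perp^2\Delta_\beta+\beta\,q_\parallel^2\Delta_1\right)=0 .
\end{equation}

Let us find when all its roots are real. With $x=\Omega^2$ and $\tilde x=x-c_s^2q^2$ we have, for $q\neq0$,
\begin{equation}
\mathcal D=Q^4-4\mu^2BQ^2+16\mu^4\beta x\tilde x,\qquad
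B=\frac{q_\perp^2}{q^2}(\tilde x+\beta x)+\frac{q_\parallel^2}{q^2}(x+\beta\tilde x).
\end{equation}
This is a monic quartic in $x$. Suppose first that
\begin{equation}\label{strict}
0<c_s^2<1,\quad \beta>0,\quad q\ne0,\quad\mbox{and either } q_\perp q_\parallel\neq0 \mbox{ or } \beta=1 .
\end{equation}
For $\tilde x>0$ the inequality of arithmetic and geometric means gives $B>2\sqrt{\beta x\tilde x}$. It is strict because equality would force $x=\tilde x$.

The function $Q^2-4\mu^2\sqrt{\beta x\tilde x}$ is positive at $x=c_s^2q^2$, negative at $x=q^2$, and positive for large $x$. So it has zeros $x_-\in(c_s^2q^2,q^2)$ and $x_+>q^2$. At both of them
\begin{equation}
\mathcal D=16\mu^4\sqrt{\beta x\tilde x}\,\big(2\sqrt{\beta x\tilde x}-B\big)<0 .
\end{equation}
On the other hand, $\mathcal D>0$ at $x=0$, at $x=q^2$ and for large $x$. Hence $\mathcal D$ has four simple positive roots $x$, which give eight distinct real frequencies.

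If in addition $\beta\neq1$, none of these is a zero of $\Delta_1\Delta_\beta$. Otherwise (\ref{disp}) would give $\Delta_1=\Delta_\beta=0$, and so $\Omega=0$. Thus all eight give eigenvalues of $\mathcal A$, and
\begin{equation}
\det(\Omega-i\mathcal A)=\mathcal D
\end{equation}
on an open set of parameters. Both sides are polynomials in the parameters, so this is an identity. By continuity of the roots, all frequencies are real for all $\mathbf q$ whenever
\begin{equation}\label{crit}
0\le c_s^2\le1,\qquad \beta\ge0 .
\end{equation}

For the converse we take $q_\parallel=0$. Then $\mathcal D=\Delta_\beta(\Delta_1+4\mu^2c_s^2q^2)$, and the roots are
\begin{eqnarray}
\Omega&=&\pm\mu\sqrt\beta\pm\sqrt{q^2+\beta\mu^2},\label{r1}\\
\Omega^2&=&q^2+2\mu^2\pm2|\mu|\sqrt{\mu^2+(1-c_s^2)q^2}.\label{r2}
\end{eqnarray}
If (\ref{crit}) fails, $\im\Omega$ reaches or approaches the value
\begin{equation}\label{rate}
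\lambda_0=|\mu|\times\begin{cases}
|c_s^2|/\sqrt{1-c_s^2}, & c_s^2<0,\\
\sqrt{c_s^2-1}, & c_s^2>1,\\
\sqrt{-\beta}, & \beta<0 .
\end{cases}
\end{equation}
The first line follows from (\ref{r2}) at $q^2=\mu^2c_s^2(c_s^2-2)/(1-c_s^2)$. The second follows from (\ref{r2}) as $q\to\infty$, and the third from (\ref{r1}). So (\ref{crit}) is necessary and sufficient for a real spectrum.

Note that for $q\ll|\mu|$ the relation (\ref{disp}) has the acoustic branch $\Omega^2\simeq c_s^2q^2$ if $\beta>0$. The sound speed of long waves is therefore the adiabatic one. The unit speed used in \cite{CaiWang,Goray} describes the opposite limit of very short waves. For $\beta=0$ the branch is $\Omega^2\simeq c_s^2q_\perp^2$, and sound does not propagate along the spin.

\subsection{The stability criterion with gravity}\label{grav}

We now return to the full time-dependent system (\ref{sys}) and use Lyapunov's method.

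Let (\ref{crit}) hold on the whole interval. Then $\mathcal M$ has a purely imaginary spectrum. The matrix
\begin{equation}
\mathcal L=\int_0^\infty e^{-2\varepsilon s}\,e^{s\mathcal M^\dagger}e^{s\mathcal M}\,ds
\end{equation}
is positive definite, smooth in $(t,\boldsymbol\kappa)$ and independent of $m$. It satisfies $\mathcal M^\dagger\mathcal L+\mathcal L\mathcal M=2\varepsilon\mathcal L-1$. So $\Phi=U^\dagger\mathcal LU$ obeys $\dot\Phi\le(2\varepsilon m+C)\Phi$, which gives (\ref{def}).

More is true if (\ref{strict}) holds on the interval. The eigenvalues of $\mathcal A$ are then simple, and its spectral projectors $\mathsf P_j$ are smooth in $t$. We take
\begin{equation}
\Phi=\sum_j|\mathsf P_j\varphi|^2+q^2|mh|^2+|\dot h|^2 .
\end{equation}
The terms of order $m$ cancel in $\dot\Phi$. Hence, for the given $\boldsymbol\kappa$, (\ref{def}) holds with $\varepsilon=0$.

Now let (\ref{crit}) fail at a time $t_0$, which by continuity we may take in the interior of the interval. Let $0<\lambda<\lambda_0(t_0)$. Choose $\boldsymbol\kappa\ne0$ so that $\mathcal A(t_0)$ has an eigenvalue with real part greater than $\lambda$. After a slight increase of $\lambda$, the matrix $\mathcal N=\mathcal M(t_0)-\lambda$ has no eigenvalue on the imaginary axis. Let $\mathsf P_\pm$ be its spectral projectors for the right and left half-planes, and put
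\begin{equation}
\Phi(U)=\int_0^\infty\left(|e^{-s\mathcal N}\mathsf P_+U|^2-|e^{s\mathcal N}\mathsf P_-U|^2\right)ds .
\end{equation}
The metric block lies in the range of $\mathsf P_-$. Therefore $\Phi\le C|\varphi|^2-C^{-1}|X|^2$. The derivative of $\Phi$ in the direction $\mathcal NU$ is $|\mathsf P_+U|^2+|\mathsf P_-U|^2\ge\frac12|U|^2$. By continuity of $\mathcal M$ there is a $\tau>0$, independent of $m$, such that on $[t_0,t_0+\tau]$
\begin{equation}\label{cone}
\dot\Phi\ge2m\lambda\Phi+(\tfrac14m-C)|U|^2\ge2m\lambda\Phi
\end{equation}
for all large $m$.

It remains to find admissible initial data with $\Phi>0$. The Dirac equation implies that $T_{\mu\nu}$ is conserved. By the standard argument with the Bianchi identity \cite{Wald}, a solution of (\ref{sys}) then solves all the linearized field equations if the four gauge conditions and the four constraints hold at $t_0$.

Take $a(t_0)=1$, and now let $\boldsymbol\kappa$ point along $x^3$. The principal parts of the constraints are
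\begin{equation}
\partial_3^2(h_{11}+h_{22}),\qquad \partial_3(\dot h_{11}+\dot h_{22}),\qquad \partial_3(\dot h_{3j}-\partial_3h_{0j}),\quad j=1,2,
\end{equation}
and their other terms are $O(|U|)$. The gauge conditions can be solved for $\dot h_{0\nu}$. We set to zero all components of $X(t_0)$ except $mh_{11}$, $\dot h_{11}$, $\dot h_{31}$, $\dot h_{32}$ and $\dot h_{0\nu}$. After the constraints are divided by $m$, the eight conditions form an invertible triangular system for these eight components, up to terms $O(|U|/m)$. So for large $m$ any $\varphi(t_0)$ is admissible, with $X(t_0)=O(|\varphi(t_0)|/m)$.

Choose $\varphi(t_0)\neq0$ in the range of $\mathsf P_+$. Then $\Phi(t_0)\ge C^{-1}|U(t_0)|^2$, and (\ref{cone}) gives
\begin{equation}\label{grow}
|\varphi(t)|\ge C^{-1}e^{m\lambda(t-t_0)}|U(t_0)|,\qquad |X(t)|\le C|\varphi(t)|,\qquad t_0\le t\le t_0+\tau .
\end{equation}
This contradicts (\ref{def}).

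The growth is not a gauge effect. A gauge mode generated by a vector $\eta$ has $\varphi=O(m|\eta|+|\dot\eta|)$ and $h_{\mu\nu}=2\nabla_{(\mu}\eta_{\nu)}$. The components $h_{0\nu}$, $h_{3j}$ and $\dot h_{33}/m$ determine $m\eta$ and $\dot\eta$, so a gauge mode has $\varphi=O(|X|/m)$. Adding it to (\ref{grow}) can reduce $|U(t)|$ at most by a constant factor.

\subsection{General homogeneous solutions. The case $K=K(Y,u)$}

In this case $V=V(S)$. The general homogeneous solution with $S>0$ is
\begin{equation}\label{gen}
\zeta_0=\sqrt S\,w_0(t),\qquad w_0(t)=e^{-mJ\int\mu\,dt}\,w_*,\qquad J=i\gamma^0,\qquad \bar w_*w_*=1 .
\end{equation}
It contains both signs of the frequency, as do the solutions in \cite{Tsyba}. The case $S<0$ follows by a chiral rotation.

Let $w=\delta\zeta/\sqrt S$ depend on $t$ and on $\ell=\hat{\boldsymbol\kappa}\cdot\mathbf x$, and put $\Lambda=\gamma^0\boldsymbol\gamma\cdot\hat{\boldsymbol\kappa}$. Up to the terms $O(|X|)$, the linearized Dirac equation is
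\begin{equation}\label{w}
\dot w=-a^{-1}\Lambda\,\partial_\ell w-m\mu Jw-2m\mu c_s^2\,\re(\bar w_0w)\,Jw_0 .
\end{equation}
We use the symplectic symmetry known from the classical two-dimensional Gross-Neveu model \cite{NP}. We have $\Lambda^2=1$, $J^2=-1$ and $\Lambda J=-J\Lambda$. So every spinor is uniquely $w=w_1+Jw_2$ with $w_1,w_2\in\ker(\Lambda-1)\cong\mathbb R^4$, and
\begin{equation}
\bar ww=-2\im(w_1^\dagger w_2).
\end{equation}
The right side is a symplectic form on $\mathbb R^4$. For $L\in Sp(4,\mathbb R)$, the real-linear map $\mathcal Ow=Lw_1+JLw_2$ commutes with $\Lambda$ and $J$ and preserves $\bar ww$. It therefore takes (\ref{w}) to the same equation with $w_*$ replaced by $\mathcal Ow_*$.

The group $Sp(4,\mathbb R)$ is transitive on pairs of vectors with a given nonzero symplectic product. Hence we can arrange $\mathcal Ow_*=(\xi,0)^T$. The choice can be made locally continuous in $\hat{\boldsymbol\kappa}$, so by compactness $\mathcal O^{\pm1}$ can be taken uniformly bounded. We now define $\varphi$ by (\ref{pert}), with $\mathcal O\delta\zeta$ in place of $\delta\zeta$. This gives (\ref{sys}) with the same $\mathcal M$ and a different bounded $\mathcal R$. Section \ref{grav} used only the bounds on the remainder terms, so it applies unchanged. We arrive at the following.

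\medskip\noindent\textbf{Result 3.} \emph{On a regular branch, consider a condensate at rest (\ref{rest}) or, if $K=K(Y,u)$, any homogeneous solution. Let $\rho+p\neq0$ on a compact time interval. With all metric perturbations included, the solution is stable in the sense of (\ref{def}) if and only if}
\begin{equation}
0\le\frac{dp}{d\rho}\le1\qquad\mbox{\emph{and}}\qquad\beta\ge0
\end{equation}
\emph{throughout the interval. If this fails at $t_0$, there are perturbations that grow as in (\ref{grow}) for each $0<\lambda<\lambda_0(t_0)$. If $K=K(Y,u)$ and $0<dp/d\rho<1$, the amplification of each mode $\boldsymbol\kappa\neq0$ is bounded independently of $m$.}

\section{Fermionic Chaplygin gas and related models of dark energy from f-essence}

In this section the spinor is the only source of gravity, and stability has the meaning of Result 3. For the Chaplygin gases we take $A>0$ and $\rho+p>0$.

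\subsection{The fermionic Chaplygin gas model}

For $p=-A/\rho$ \cite{Kamenshchik} we have
\begin{equation}
\varrho=\sqrt{A+n^2},\qquad \Pi=-\sqrt{A(1-z^2)},\qquad c_s^2=A/\rho^2\in(0,1).
\end{equation}
Equation (\ref{Kgen}) gives all regular models. A simple family is
\begin{equation}
K=-\sqrt A\,\left[1-\frac{Y^2}{m^2\,[u^2+(1-\beta)v^2]}\right]^{1/2},\qquad\beta=const .
\end{equation}
All its members have the same EoS. They are physically different, since (\ref{disp}) depends on $\beta$. The condensate (\ref{rest}) is stable if and only if $\beta\ge0$.

\subsection{The fermionic generalized Chaplygin gas model}

For $p=-A\rho^{-\alpha}$ \cite{Bento}, with $\alpha>-1$, we have
\begin{equation}
\varrho=(A+n^{1+\alpha})^{\frac1{1+\alpha}},\qquad c_s^2=-\alpha\,\omega,
\end{equation}
and, for $\alpha\neq0$,
\begin{equation}
\Pi=-A^{\frac1{1+\alpha}}\left(1-z^{\frac{1+\alpha}{\alpha}}\right)^{\frac{\alpha}{1+\alpha}} .
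\end{equation}
During the expansion $\omega$ runs from $0$ to $-1$. So a model with $\beta\ge0$ is stable at all epochs if and only if
\begin{equation}
0\le\alpha\le1 .
\end{equation}
For $\alpha<0$ it is always unstable. For $\alpha>1$ it becomes unstable once $\omega<-1/\alpha$. Here the spinor differs from the fluid, for which $c_s^2>1$ causes no linear instability and large $\alpha$ has been considered viable \cite{Gorini}.

The Lagrangian proposed in \cite{Tsyba} is $K=V_1(1+V_2Y^{(1+\alpha)/\alpha})^{\alpha/(1+\alpha)}$. Let $V_1$ be constant and $V_2=V_2(u)$. For $Y\neq0$ the identity (\ref{C}) requires
\begin{equation}
\frac{d}{du}\left(u^{\frac{1+\alpha}{\alpha}}V_2\right)=0 .
\end{equation}
So an evolving gas exists only where this function is stationary. In particular it does not exist for constant $V_2$, in agreement with \cite{MNP}.

\subsection{The fermionic modified Chaplygin gas model}

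For $p=E\rho-A\rho^{-\alpha}$ \cite{Benaoum}, with $E>-1$ and $\alpha>-1$, we have
\begin{equation}
\varrho=\left[\frac{A}{1+E}+n^{(1+\alpha)(1+E)}\right]^{\frac1{1+\alpha}},\qquad c_s^2=E+\frac{\alpha A}{\rho^{1+\alpha}} .
\end{equation}
Here $c_s^2$ changes monotonically from $E$ to $E+\alpha(1+E)$. So a model with $\beta\ge0$ is stable at all epochs if and only if
\begin{equation}
0\le E\le1,\qquad -\frac{E}{1+E}\le\alpha\le\frac{1-E}{1+E}.
\end{equation}
This removes part of the range $E>0$, $0\le\alpha\le1$ used in \cite{Tsyba,Jamil}. For example, $E=1/3$ requires $\alpha\le1/2$.

\subsection{Constant $\omega$ and the crossing of $\omega=-1$}

If $\omega\neq-1$ is constant, then $c_s^2=\omega$. Hence every such model with $\omega<0$ is unstable, with $\lambda_0=|\mu\omega|/\sqrt{1-\omega}$. This includes all accelerating power-law solutions of \cite{Tsyba}.

For a general potential, $\dot S=-3HS$ gives
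\begin{equation}
\frac{d}{dt}\ln|\mu|=-3Hc_s^2 .
\end{equation}
As long as $0\le c_s^2\le1$, the quantity $\rho+p=S\mu$ cannot reach zero in a finite time on a smooth background. Hence a background that crosses $\omega=-1$ must pass through an unstable phase. The same holds for a flat bounce preceded by a phase with $\rho+p>0$, since $\rho+p=-2\dot H\le0$ at the bounce. This applies to heavy versions of the backgrounds in \cite{CaiWang,FLQ}. It is a fermionic counterpart of Vikman's result for k-essence \cite{Vikman}.

\subsection{The quadratic model}

The unified model of \cite{MNP} can be written as
\begin{equation}
K=\frac{M^4}{2}\left[(\hat Y-1)^2-\epsilon(\hat u-1)^2\right]-\rho_\Lambda,\qquad \hat Y=-\frac{Y}{M^4},\qquad \hat u=\frac{u}{u_*},
\end{equation}
with $\epsilon,u_*>0$. Its mass scale is $M^4/u_*$. The cosmological branch is $\hat Y(\hat Y-1)=\epsilon\,\hat u(\hat u-1)$ with $\hat Y,\hat u>1$. On it $K_Y=1-\hat Y$ is negative and tends to zero at late times. The effect of this on the perturbations was left open in \cite{MNP}.

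For $\epsilon=1$ the branch is $\hat Y=\hat u$. Then $|S|=u_*\hat Y(\hat Y-1)$ and
\begin{equation}
V=\rho_\Lambda+\frac{M^4}{u_*}|S| .
\end{equation}
By Result 1, this branch is exactly a free massive Dirac field with a cosmological constant, on any spacetime. The smallness of $K_Y$ produces no classical self-interaction.

For $\epsilon\neq1$ we put $\hat z=\hat Y/\hat u$, which is proportional to $V_S=Y/u$. Then
\begin{equation}
\hat u=\frac{\epsilon-\hat z}{\epsilon-\hat z^2},\qquad \hat Y-1=\frac{\epsilon(\hat z-1)}{\epsilon-\hat z^2},\qquad |S|=u_*\hat u(\hat Y-1).
\end{equation}
So $\hat z$ lies strictly between $1$ and $\sqrt\epsilon$, and
\begin{equation}
\frac1{c_s^2}=\frac{d\ln|S|}{d\ln\hat z}=\frac{\hat z}{\hat z-1}+\frac{\hat z\,(4\hat Y-1)}{\epsilon-\hat z}.
\end{equation}
For $\epsilon>1$ the first term exceeds one and the second is positive. For $\epsilon<1$ both are negative. In each case $S$ is monotonic, so the branch is regular. Hence the model is stable if and only if $\epsilon\ge1$. With the normalization $K(0,0)=0$ one has $\rho_\Lambda=M^4(1-\epsilon)/2$ \cite{MNP}, which is positive only in the unstable range.

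\section{Conclusion}

We showed that every regular branch of f-essence is an Einstein-Dirac theory written in other variables. This allowed us to find all regular models with a given EoS, of which the known fermionic Chaplygin gases are special cases. We then proved that a heavy condensate coupled to gravity is stable exactly when $0\le dp/d\rho\le1$ and $\beta\ge0$. The generalized Chaplygin gas meets the first condition for $0\le\alpha\le1$. Dark energy with constant $\omega\neq-1$, and dark energy that crosses $\omega=-1$, do not.

The analysis is classical and does not cover degenerate branches. When the Lagrangian depends on the pseudoscalar, we studied the stability of the condensate at rest only. The growth rates we found are proportional to the mass scale, so they do not exclude very light fields, for which $m\lambda_0$ is at most of the order of $H$.

\end{document}
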